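# One or continuum many: dcpos with a given lattice of Scott-closed sets, and the hierarchies below and above $\mathcal R_2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Lyu, Chen and Kou proved that the reflective hull $\mathcal R_2$ of the two-element chain is a proper, maximal $\Gamma$-faithful subcategory of $\mathbf{DCPO}$ that strictly contains the weakly dominated dcpos. We strengthen each part of this result. Our main theorem is a sharp dichotomy: the lattice of Scott-closed sets of a dcpo either determines it, or is shared by at least $2^{\aleph_0}$ pairwise non-isomorphic dcpos. We also characterize these lattices, show that reconstructing a member of $\mathcal R_2$ from its lattice can take any ordinal number of steps, and construct a proper class of reflective subcategories above $\mathcal R_2$.

## 1. Introduction

For a dcpo $D$, let $\Gamma(D)$ be its lattice of Scott-closed sets, and let $\widehat D$ be the dcpo of nonempty irreducible Scott-closed sets. We identify $x\in D$ with ${\downarrow}x\in\widehat D$. Subcategories are full and closed under isomorphism. A subcategory is *$\Gamma$-faithful* if any two of its objects with isomorphic lattices are isomorphic. Put
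$$\nu(D)=\text{the number of isomorphism classes of dcpos }Q\text{ with }\Gamma(Q)\cong\Gamma(D).$$

### Previous results

Ho and Zhao [6] characterized the lattices $\Gamma(D)$ for complete semilattices $D$, and asked whether $\nu(D)=1$ always holds. Ho, Goubault-Larrecq, Jung and Xi [5] found a counterexample and proved that the dominated dcpos are $\Gamma$-faithful. Miao, Hou, Jia and Li [9] found a well-filtered counterexample and extended faithfulness to weakly dominated dcpos.

Building on Battenfeld, Keimel and Streicher [1], He, Lyu, Chen and Kou [4] proved that $\mathcal R_2$ is the least reflective subcategory containing a non-discrete dcpo, that it is maximal $\Gamma$-faithful, and that
$$\mathbf{DOMI}\subsetneq\mathbf{WDomi}\subsetneq\mathcal R_2\subsetneq\mathbf{DCPO}.$$
They also proved [4, §7] that the reflection $L_2D$ is the stable value of the sequence
$$S_0=\widehat D,\qquad S_{\alpha+1}=\{p\in S_\alpha:p\in\operatorname{cl}_{S_\alpha}(D\cap{\downarrow}p)\},\tag{1}$$
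with intersections at limit stages. Here $\operatorname{cl}_S$ is Scott closure in $S$. In particular, $D\in\mathcal R_2$ exactly when the stable value is $D$.

Most recently, Chen and He [2] proved that $\nu(D)=1$ exactly when there is no proper sub-dcpo $S\subset L_2D$ for which restriction $\Gamma(L_2D)\to\Gamma(S)$ is an isomorphism. Their examples include a sober countable frame with $\nu>1$. These results distinguish $\nu=1$ from $\nu\ge2$. I know of no earlier restriction on the values of $\nu$.

### New results

**Theorem A.**

1. For every dcpo $D$, either $\nu(D)=1$ or $\nu(D)\ge2^{\aleph_0}$.
2. If $D\notin\mathcal R_2$, there are $2^{\aleph_0}$ pairwise non-isomorphic sub-dcpos $S$ with $D\subseteq S\subseteq L_2D$ and $\Gamma(S)\cong\Gamma(D)$.
3. For every infinite cardinal $\kappa$, some dcpo of cardinality $\kappa$ has $\nu=2^\kappa$. In particular, the bound in part 1 is sharp.

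The maximality theorem of [4] rests on the single non-isomorphic pair $D,L_2D$. Part 2 replaces this pair by a continuum, for every $D\notin\mathcal R_2$.

Next let $L$ be any complete lattice. Call $p\ne0$ *prime* if $p\le a\vee b$ implies $p\le a$ or $p\le b$. For a sub-dcpo $S$ of $L$ consisting of primes, define
$$S'=\{p\in S:\text{ for all }C\in\Gamma(S),\ p\le\textstyle\bigvee C\text{ implies }p\in C\},$$
with joins taken in $L$. This is a relative version of the compactness notions in [5, 6, 9]. Let $K_0(L)$ be the set of primes, put $K_{\alpha+1}(L)=K_\alpha(L)'$, and intersect at limits. Denote the stable value by $K_\infty(L)$.

**Theorem B.** A complete lattice $L$ is isomorphic to $\Gamma(D)$ for some dcpo $D$ if and only if $K_\infty(L)$ is join-dense in $L$. In that case $K_\infty(L)\cong L_2D$.

Write $K_\alpha D=K_\alpha(\Gamma(D))$, and let $\mathcal C_\alpha$ be the class of dcpos with $K_\alpha D=D$. Thus $\mathcal C_0$ is the class of sober dcpos.

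**Theorem C.**

1. $\mathbf{DOMI}\subseteq\mathcal C_1$, $\mathbf{WDomi}\subseteq\mathcal C_2$, and $\mathcal R_2=\bigcup_\alpha\mathcal C_\alpha$.
2. For every ordinal $\alpha\ge1$ there is $D\in\mathcal C_\alpha\setminus\bigcup_{\beta<\alpha}\mathcal C_\beta$ with $|D|=|\widehat D|=\max(\aleph_0,|\alpha|)$.
3. For every $\alpha$ there is a complete lattice in which $K_\alpha$ is join-dense but $K_{\alpha+1}$ is not.
4. A limit of dcpos in $\mathcal C_\alpha$ belongs to $\mathcal C_{\alpha+1}$.

So the bound $|\widehat D|^+$ given in [4] for the length of (1) is optimal, and the test in Theorem B cannot be truncated. Moreover, no ordinal number of rounds of taking limits produces all of $\mathcal R_2$ from the sober dcpos.

**Theorem D.**

1. Every set of dcpos is contained in a proper reflective subcategory of $\mathbf{DCPO}$.
2. To each class $X$ of infinite regular cardinals one can assign a reflective subcategory $\mathcal M_X\supseteq\mathcal R_2$, so that $\mathcal M_X\subseteq\mathcal M_Y$ if and only if $X\subseteq Y$.

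The properness theorem of [4] is the case of part 1 in which the set is $\{2\}$.

**Conventions.** Directed sets are nonempty. An *ideal* is a directed lower set. A *sub-dcpo* is a subset closed under directed suprema. If a directed set is covered by finitely many sets, one of them contains a cofinal part of it. Hence finite unions of sub-dcpos are sub-dcpos.

## 2. Representations and the proof of Theorem B

The last observation shows that $K_0(L)$ is a sub-dcpo of $L$. Each $S'$ is also a sub-dcpo: if a directed subset of $S'$ has its supremum below $\bigvee C$, then the subset lies in $C$, and so does its supremum. Thus the sequence $K_\alpha(L)$ is well defined.

Following [4], call a sub-dcpo $S\subseteq K_0(L)$ a *representation* of $L$ if $a\mapsto S\cap{\downarrow}a$ is an order isomorphism $L\to\Gamma(S)$. This map reflects order exactly when $S$ is join-dense. It is onto exactly when $C=S\cap{\downarrow}\bigvee C$ for all $C\in\Gamma(S)$. Therefore
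$$S\text{ is a representation}\iff S\text{ is join-dense and }S'=S.\tag{2}$$
Every dcpo $D$ is a representation of $\Gamma(D)$. So, up to isomorphism, the dcpos with lattice $L$ are exactly the representations of $L$.

**Lemma 1.** Let $D$ be a representation of $L$, and let $S$ be a sub-dcpo with $D\subseteq S\subseteq K_0(L)$. Then
$$S'=\{p\in S:p\in\operatorname{cl}_S(D\cap{\downarrow}p)\}.$$
In particular, $D\subseteq S'$.

*Proof.* If $p\in S'$, apply the definition to $C=\operatorname{cl}_S(D\cap{\downarrow}p)$, whose join is $p$.

Conversely, suppose $p\in\operatorname{cl}_S(D\cap{\downarrow}p)$, and let $C\in\Gamma(S)$ satisfy $p\le\bigvee C$. The set $C\cap D$ is Scott closed in $D$. It has the same join as $C$, because $D$ is join-dense and $C$ is lower. Since $D'=D$, we get $D\cap{\downarrow}p\subseteq C$. Hence $p\in C$. ∎

*Proof of Theorem B.* By Lemma 1 and induction, every representation is contained in every $K_\alpha(L)$. So if a representation exists, $K_\infty(L)$ is join-dense. Conversely, if $K_\infty(L)$ is join-dense, it is a representation by (2), and it is the largest one. Finally, Lemma 1 identifies $K_\alpha D$ with the set $S_\alpha$ in (1), whose stable value is $L_2D$. ∎

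**Lemma 2.** Every isomorphism between two representations of $L$ extends to an order automorphism of $K_\infty(L)$.

*Proof.* An isomorphism $S\to T$ extends to the automorphism $L\cong\Gamma(S)\cong\Gamma(T)\cong L$. Automorphisms of $L$ preserve $K_\infty(L)$. ∎

## 3. The dichotomy

Fix a lattice $L$ that has a representation, and put $E=K_\infty(L)$. In this section the symbols ${\downarrow}$ and ${\uparrow}$ refer to $E$.

Call $R\subseteq E$ *removable* if $E\setminus R$ is a representation. Call two subsets *conjugate* if an order automorphism of $E$ maps one onto the other. By Lemma 2, parts 1 and 2 of Theorem A follow from the next statement.

**Proposition 3.** Every nonempty removable set contains $2^{\aleph_0}$ pairwise non-conjugate removable sets.

### 3.1. Cutting removable sets

A set $W\subseteq E$ is *Skula-open* if for each $p\in W$ there is $Z\in\Gamma(E)$ with $p\notin Z$ and ${\downarrow}p\setminus Z\subseteq W$. These sets form the Skula topology, and "clopen" will always refer to it. Scott-closed sets are clopen.

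**Lemma 4.** Let $R$ be removable, let $W$ be Skula-open, and put $S=E\setminus(R\cap W)$.

(a) $S$ is a sub-dcpo, and $E\setminus R\subseteq S'$.

(b) Let $p\in S$. Suppose $Z$ is a lower set such that $p\notin Z$, $W\cap{\downarrow}p\subseteq Z$, and $Z$ contains the supremum of every directed subset of $R\cap Z$. Then $p\in S'$.

(c) $S'$ contains every point that has a Skula neighbourhood disjoint from $W$. In particular, if $W$ is clopen, then $R\cap W$ is removable.

*Proof.* Put $D=E\setminus R$.

(a) A directed set with supremum in $W$ meets $W$, so $E\setminus W$ is a sub-dcpo. Hence so is $S=D\cup(E\setminus W)$. Now apply Lemma 1.

(b) Put $C=\operatorname{cl}_S(D\cap{\downarrow}p)\subseteq{\downarrow}p$ and
$$C^+=C\cup(Z\cap{\downarrow}p)=C\cup(R\cap Z\cap{\downarrow}p).$$
A point below a member of $C$ lies either in $S$, and hence in $C$, or in $W\cap{\downarrow}p\subseteq Z$. So the first expression shows that $C^+$ is a lower set of $E$. The second shows that it is closed under directed suprema.

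Since $E'=E$, Lemma 1 gives $p\in\operatorname{cl}_E(D\cap{\downarrow}p)\subseteq C^+$. As $p\notin Z$, we have $p\in C$. Thus $p\in S'$ by Lemma 1.

(c) Such a neighbourhood provides a Scott-closed set $Z$ as in (b). If $W$ is clopen, then $S'=S$, and (2) applies. ∎

Call a nonempty finite antichain $A\subseteq R$ *linked in $R$* if the comparability graph of $R\cap{\downarrow}A$ is connected. Call $R$ *narrow* if the sizes of its linked antichains have a finite bound.

Let $R$ be nonempty and removable. We prove Proposition 3 in two cases.

### 3.2. First case: no nonempty removable subset of $R$ is narrow

Put $V_0=E$. Given a clopen set $V_n$ meeting $R$, the removable set $R\cap V_n$ is not narrow, so it contains incomparable points $a_n,b_n$. Put
$$W_n=V_n\cap({\downarrow}a_n\setminus{\downarrow}b_n),\qquad V_{n+1}=V_n\cap({\downarrow}b_n\setminus{\downarrow}a_n).$$
Both sets are clopen and meet $R$. No point of $W_n$ is comparable with a point of $V_{n+1}$. Hence points of different sets $W_n$ are incomparable.

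Choose antichains $A_n$ linked in $R\cap W_n$ with $|A_0|<|A_1|<\cdots$, and put $U_n=W_n\cap{\downarrow}A_n$.

Every $p\in E$ has a Skula neighbourhood meeting at most one of the clopen sets $U_n$. Indeed, take $V_n\setminus V_{n+1}$ if this contains $p$, and take ${\downarrow}p$ if $p\in\bigcap_nV_n$. So every union of sets $U_n$ is clopen, and
$$R_X=R\cap\bigcup_{n\in X}U_n$$
is removable for every $X\subseteq\mathbb N$.

The connected components of the poset $R_X$ are the sets $R\cap U_n$ with $n\in X$. The component $R\cap U_n$ has exactly $|A_n|$ maximal elements. Thus the sets $R_X$ are pairwise non-conjugate.

### 3.3. Second case: some nonempty removable subset of $R$ is narrow

Replace $R$ by that subset, and let $m$ bound the sizes of its linked antichains. We shall encode binary sequences along an ideal of $E$.

**Step 1: an ideal that eventually lies in $R$.** Take $p\in R$. By Lemma 1, $p\in\operatorname{cl}_E({\downarrow}p\setminus R)$, so the lower set ${\downarrow}p\setminus\{p\}$ is not Scott closed. Hence $p$ is the supremum of an ideal $I_0$ of $E$ with $p\notin I_0$.

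Since $E\setminus R$ is a sub-dcpo, $I_0\setminus R$ is not cofinal in $I_0$. We can therefore choose $c_0<c_1<\cdots$ in $I_0$ with $I_0\cap{\uparrow}c_0\subseteq R$. Put
$$I=\bigcup_n{\downarrow}c_n,\qquad c=\sup_n c_n,\qquad G=I\cap{\uparrow}c_0\subseteq R.$$
Call a subset of $I$ *bounded* if it lies in some ${\downarrow}c_n$. We may discard finitely many initial terms $c_n$ and renumber. This shrinks $G$ but changes neither $I$ nor $c$.

**Step 2: there are finitely many unbounded subideals.** Call an ideal of the poset $R\cap I$ *exceptional* if it is unbounded and different from $R\cap I$. An exceptional ideal omits $c_n$ for all large $n$.

Suppose there were $m$ distinct exceptional ideals. Number them $J_1,\dots,J_m$ so that $J_i\not\subseteq J_l$ whenever $i<l$. Pick $q_i\in J_i$. Choose $n$ such that $c_n$ lies above every $q_i$ and belongs to no $J_i$. Now choose $x_i\in J_i$ successively, subject to
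$$x_i\ge q_i,\qquad x_i\not\le c_n,\qquad x_i\not\le x_l\ \ (l<i),\qquad x_i\notin J_l\ \ (l>i).$$
This is possible because $J_i$ is directed and each requirement holds on a nonempty upper subset of $J_i$.

For $i<l$ we have $x_l\not\le x_i$ by construction, and $x_i\not\le x_l$ because $x_i\notin J_l$. Likewise $c_n$ is incomparable with every $x_i$. So $\{c_n,x_1,\dots,x_m\}$ is an antichain of size $m+1$. It is linked through the points $q_i$, a contradiction.

There are thus only finitely many exceptional ideals. Let $F$ be the union of the sets ${\downarrow}\sup J$, over exceptional $J$ with $\sup J\ne c$. Then $F$ is Scott closed and $c\notin F$. After discarding initial terms, we may assume that $c_0\notin F$ and that $c_0$ belongs to no exceptional ideal. In particular, $G\cap F=\varnothing$.

We claim that
$$G\setminus{\uparrow}s\text{ is bounded for every }s\in G.\tag{3}$$
Every nonempty finite antichain in $G$ is linked through $c_0$, so has at most $m$ elements. By Dilworth's theorem [3], which also holds for infinite posets of finite width, $G\setminus{\uparrow}s$ is a union of at most $m$ chains. If one such chain $Y$ were unbounded, then $R\cap{\downarrow}Y$ would be an unbounded ideal of $R\cap I$ omitting $s$. It would be an exceptional ideal containing $c_0$. This proves (3).

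**Step 3: a supply of removable sets.** Call $W\subseteq I$ *admissible* if every $W\cap{\downarrow}c_n$ is clopen and both $G\cap W$ and $G\setminus W$ are cofinal in $I$. We claim that
$$N_W=R\cap(W\setminus F)$$
is then removable.

Apply Lemma 4 to the Skula-open set $W\setminus F$, with $S=E\setminus N_W$. We must show that every $p\in R\setminus N_W$ lies in $S'$.

* Suppose $p\in F$, or $p\in I\setminus F$, or $p\not\le c$. Then, respectively, $F$, some ${\downarrow}c_n\setminus W$, or $E\setminus{\downarrow}c$ is a Skula neighbourhood of $p$ missing $W\setminus F$. Lemma 4(c) applies.
* Suppose $p=c$. Then $p$ is the supremum of the directed set $G\setminus W$, which lies in the sub-dcpo $S'$ by the previous case.
* Otherwise $p<c$ and $p\notin I\cup F$. Apply Lemma 4(b) with $Z=(I\cap{\downarrow}p)\cup F$. Since $F$ is Scott closed, we need only check directed sets $Y\subseteq R\cap I\cap{\downarrow}p$. If $Y$ is bounded, then $\sup Y\in I\cap{\downarrow}p$. If not, then $R\cap{\downarrow}Y$ is an unbounded ideal with supremum at most $p<c$. It is exceptional, so $\sup Y\in F$.

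This proves the claim. Note that ${\downarrow}N_W=I$ and $N_W\cap G=W\cap G$.

**Step 4: coding.** For $b\in G$ put $G_b=I\cap{\uparrow}b$. We regard $(G_b,W\cap G_b)$ as a poset coloured with two colours.

Suppose an automorphism $g$ of $E$ maps $N_W$ onto $N_V$, where $W$ and $V$ are admissible. Then $g(I)=I$. Choose $b\in I$ above $c_0$ and $g^{-1}(c_0)$. Then $b,g(b)\in G$, and $g$ restricts to an isomorphism
$$(G_b,W\cap G_b)\cong(G_{g(b)},V\cap G_{g(b)}).$$

Call two binary sequences *tail-equivalent* if they agree after deleting a finite initial segment from each. The equivalence classes are countable, so there are $2^{\aleph_0}$ of them. It therefore suffices to construct, for each $\varepsilon\in\{0,1\}^{\mathbb N}$, an admissible set $W$ such that one isomorphism-invariant rule recovers the class of $\varepsilon$ from every $(G_b,W\cap G_b)$.

After discarding further terms $c_n$, one of the following holds:

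* (i) every $G_b$ contains two incomparable points;
* (ii) $G$ is a chain, and every $G_b$ contains two consecutive points;
* (iii) $G$ is a densely ordered chain.

*Cases (i) and (ii).* Start with $v_0=c_0$. Given $v_k\in G$, choose $u_k\ge v_k$ in $G$ and a nonempty finite antichain $A_k\subseteq G$ lying strictly above $u_k$. Put $B_k={\downarrow}A_k\setminus{\downarrow}u_k$. Make these choices as follows.

* In case (i), take $|A_k|=1+\varepsilon_k$. Then $G\cap B_k$ has a greatest element exactly when $\varepsilon_k=0$.
* In case (ii), arrange that $G\cap B_k$ is a singleton exactly when $\varepsilon_k=0$.

Next choose $s_k\in G$ strictly above $c_k$ and all of $A_k$. By (3), choose $v_{k+1}\ge s_k$ in $G$ with $G\subseteq{\uparrow}s_k\cup{\downarrow}v_{k+1}$.

Let $W=\bigcup_kB_k$. Each $B_k$ is clopen, and $B_k\cap{\downarrow}c_n=\varnothing$ for $k>n$. The set $W$ contains every $A_k$ and no $s_k$. Hence it is admissible.

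Each $B_k$ is order-convex. For $k<l$, the point $s_k$ lies above all of $G\cap B_k$ and below all of $G\cap B_l$. So two points of $W\cap G_b$ belong to different blocks $G_b\cap B_k$ exactly when a point of $G_b\setminus W$ lies between them. The coloured poset therefore determines its nonempty blocks and their order, which has type $\omega$.

For all large $k$ we have $G_b\cap B_k=G\cap B_k$. Recording which blocks have a greatest element in case (i), or are singletons in case (ii), recovers $\varepsilon$ up to tail-equivalence.

*Case (iii).* For each $k$ choose points of $G$ with
$$c_k<y_k<\cdots<x_{k,2}<x_{k,1}<x_{k,0}<c_{k+1}.$$
Let $Z_k=\bigcap_i{\downarrow}x_{k,i}$, and let $z_k$ be the supremum of the chain $G\cap Z_k$. Then $z_k\in G\cap Z_k$ and $z_k\ge y_k>c_k$. Let $B_k$ consist of
$$\bigcup_i({\downarrow}x_{k,2i}\setminus{\downarrow}x_{k,2i+1}),$$
together with $Z_k\setminus{\downarrow}c_k$ if $\varepsilon_k=1$.

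The Skula-open sets
$${\downarrow}c_k,\qquad Z_k\setminus{\downarrow}c_k,\qquad{\downarrow}x_{k,i}\setminus{\downarrow}x_{k,i+1}\ \ (i\in\mathbb N),\qquad E\setminus{\downarrow}x_{k,0}$$
partition $E$, so $B_k$ is clopen. Also $B_k\subseteq{\downarrow}c_{k+1}\setminus{\downarrow}c_k$. The set $W=\bigcup_kB_k$ contains every $x_{k,0}$ and no $c_k$, so it is admissible.

Call $z\in G_b$ *special* if, for every $y>z$ in $G_b$, the interval $(z,y]$ of $G_b$ contains both colours. Each $z_k\in G_b$ is special, because the points $x_{k,i}$ decrease to it with alternating colours. Any other $z\in G_b$ has a least point $y>z$ among all the $c_k,z_k,x_{k,i}$, and $(z,y]$ has only one colour.

The special points are thus exactly the $z_k\ge b$. Since $z_k\in W$ exactly when $\varepsilon_k=1$, their colours spell out a tail of $\varepsilon$.

This proves Proposition 3, and hence parts 1 and 2 of Theorem A. ∎

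**Corollary 5.** If $L_2D$ is countable, then $\nu(D)\in\{1,2^{\aleph_0}\}$. In particular, the counterexample of [5] and the sober countable frame of [2] both have $\nu=2^{\aleph_0}$.

*Proof.* All representations are subsets of the largest one, $L_2D$. In both examples $\widehat D$ is countable and $\nu(D)>1$. ∎

## 4. A construction with prescribed derivatives

The examples for the remaining theorems come from one construction. It abstracts the column constructions of Johnstone [7] and of [5, 9].

Let $P$ be a dcpo with at least two points in which every ${\uparrow}p$ is a chain. Such a dcpo is sober. Indeed, a nonempty Scott-closed set $A$ has a maximal point $a$ by Zorn's lemma. The chain condition makes $A\setminus{\downarrow}a$ a lower set, and hence Scott closed. If $A$ is irreducible, then $A={\downarrow}a$.

Let $h:P\to\mathbb N$ be order-reversing. Write $q\lhd p$ if $q\le p$ and $h(q)>h(p)$. Then $r\le q\lhd p\le s$ implies $r\lhd s$. For a sub-dcpo $Q\subseteq P$, put
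$$\partial Q=\{p\in Q:p\in\operatorname{cl}_Q\{q\in Q:q\lhd p\}\}.$$
This is a sub-dcpo, since the closure in this formula increases with $p$. Iterate $\partial$, intersecting at limits.

Define $D_P=P\times P$, with
$$(p,i)\le(q,j)\iff(i=j\text{ and }p\le q)\ \text{ or }\ p\le j\lhd q.$$
Put $\Lambda_p={\downarrow}p\times P$ and $\Lambda[Q]=\{\Lambda_p:p\in Q\}$.

**Proposition 6.** $D_P$ is a dcpo. No $\Lambda_p$ is a principal ideal, and $p\mapsto\Lambda_p$ is a Scott-continuous order embedding $P\to\Gamma(D_P)$. Moreover,
$$\Lambda_q\le d\le\Lambda_p\text{ for some }d\in D_P\iff q\lhd p,\tag{4}$$
and for every ordinal $\beta$,
$$K_\beta D_P=D_P\cup\Lambda[\partial^{1+\beta}P].\tag{5}$$
For every sub-dcpo $Q\subseteq\partial P$, we also have $(D_P\cup\Lambda[Q])'=D_P\cup\Lambda[\partial Q]$.

*Proof.* **Order and closed sets.** The relation $(p,i)\le(q,j)$ implies $p\le q$, and its second clause implies $h(p)>h(q)$. This gives antisymmetry. For transitivity, let $(p,i)\le(q,j)\le(r,k)$. If $q\le k\lhd r$, then $p\le k\lhd r$. Otherwise $j=k$ and $q\le r$, and either clause for the first inequality persists when $q$ is replaced by $r$.

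In a directed set, choose $(p,i)$ with $h(p)$ least. All members above it lie in the column $P\times\{i\}$. The supremum of a directed subset of a column, computed in that column, is also its supremum in $D_P$, as both clauses show. So $D_P$ is a dcpo.

For $A\subseteq D_P$, put $A_i=\{p:(p,i)\in A\}$ and $A_*=\bigcap_iA_i$. It follows that $A$ is Scott closed exactly when
$$\text{every }A_i\text{ is Scott closed, and }\ j\lhd q\in A_j\text{ implies }j\in A_*.\tag{6}$$
In particular, $\Lambda$ is a Scott-continuous order embedding. All points $(p,i)$ are maximal in $\Lambda_p$, so $\Lambda_p$ is not principal. Directly from the order,
$$(q,j)\le\Lambda_p\iff q\le p,\qquad\Lambda_p\le(q,j)\iff p\le j\lhd q.$$
These give (4): when $q\lhd p$, take $d=(p,q)$.

**Irreducible sets.** Let $A$ be closed and irreducible. Its image under the Scott-continuous first projection is irreducible. If every $A_i$ equals $A_*$, sobriety of $P$ gives $A=\Lambda_p$ for some $p$.

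Otherwise choose $j$ with $A_j\ne A_*$. For $M\subseteq P$, let $A^M$ have section $A_i$ when $i\in M$ and section $A_*$ otherwise. These sets are closed by (6). Since $A=A^{\{j\}}\cup A^{P\setminus\{j\}}$ and the second set is proper, $A=A^{\{j\}}$. The projection of $A$ is then $A_j$, so $A_j={\downarrow}p$ for some $p$. Now $A={\downarrow}(p,j)\cup(A_*\times P)$, and irreducibility gives $A={\downarrow}(p,j)$.

Suppose $p\in\partial P$ and $\Lambda_p\subseteq A\cup B$, with $A,B$ closed. For each $j\lhd p$, the point $(p,j)$ lies in $A$ or $B$, so $j\in A_*\cup B_*$. Hence $p\in A_*\cup B_*$, and $\Lambda_p$ lies in $A$ or in $B$. Thus $\Lambda_p$ is irreducible.

Suppose instead that $p\notin C=\operatorname{cl}_P\{j:j\lhd p\}$. The sets $({\downarrow}p\times M)\cup(C\times P)$ are closed by (6). Partitioning $P$ into two nonempty sets $M$ shows that $\Lambda_p$ is reducible. We have proved (5) for $\beta=0$.

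**Derivatives.** Let $Q\subseteq\partial P$ be a sub-dcpo, and put $S=D_P\cup\Lambda[Q]$. Fix $p\in Q$, and let $C=\operatorname{cl}_Q\{q\in Q:q\lhd p\}$. We claim that
$$\operatorname{cl}_S\{d\in D_P:d\le\Lambda_p\}=\{d\in D_P:d\le\Lambda_p\}\cup\Lambda[C].$$
The left side contains the right by (4) and continuity of $\Lambda$. The right side is a union of two sub-dcpos, and it is lower in $S$ by (4) and $C\subseteq{\downarrow}p$. This proves the claim.

Lemma 1 now gives $S'=D_P\cup\Lambda[\partial Q]$, and (5) follows by induction. ∎

### Trees

By a *tree* we mean a nonempty set of finite sequences of ordinals, closed under initial segments, in which the children of each node $u$ are the sequences $u^\frown\xi$ with $\xi<\lambda_u$. Here $\lambda_u$ is zero or a limit ordinal.

We order a tree as in [5]. The root is greatest, and $t\le u^\frown\xi$ exactly when $t$ equals or extends $u^\frown\eta$ for some $\eta\le\xi$. Let $h$ be length.

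The nodes above $u^\frown\xi$ are the nodes $u^\frown\zeta$ with $\zeta\ge\xi$, followed by the nodes of ${\uparrow}u$. So principal upper sets are chains. A directed set eventually has constant length. Unless it contains the root, it therefore has a final segment $\{u^\frown\xi:\xi\in M\}$, and its supremum is
$$u^\frown(\sup M)\ \text{ if }\sup M<\lambda_u,\qquad u\ \text{ if }\sup M=\lambda_u.\tag{7}$$
Thus Proposition 6 applies to trees, and to disjoint unions of trees, with at least two points.

For an infinite cardinal $\kappa$, put $H_\kappa=D_P$ with $P=\kappa^{<\omega}$. Every node is the supremum of its children, so $\partial P=P$. Hence
$$K_\infty H_\kappa=\widehat H_\kappa=H_\kappa\cup\Lambda[P].\tag{8}$$

*Proof of Theorem A(3).* By (8), $|H_\kappa|=|\widehat H_\kappa|=\kappa$, so $\nu(H_\kappa)\le2^\kappa$.

For $\gamma<\kappa$, let $p_\gamma$ be the node $\langle\gamma,\gamma\rangle$. For $X\subseteq\kappa$, put $Q_X=P\setminus\bigcup_{\gamma\in X}{\downarrow}p_\gamma$. This is an upper set, and each of its nodes has a final segment of its children in $Q_X$. So $\partial Q_X=Q_X$, and $S_X=H_\kappa\cup\Lambda[Q_X]$ is a representation.

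The maximal points of $\widehat H_\kappa\setminus S_X$ are the $\Lambda_{p_\gamma}$ with $\gamma\in X$. For such $\gamma$, consider the points $x\le\Lambda_{p_\gamma}$ of $\widehat H_\kappa$ for which the interval $[x,\Lambda_{p_\gamma}]$ misses $S_X$. By (4), these are exactly the $\Lambda_{\langle\gamma,\eta\rangle}$ with $\eta\le\gamma$. They form a chain of type $\gamma+1$.

By Lemma 2, the isomorphism type of $S_X$ therefore determines $X$. ∎

## 5. Proof of Theorem C

**Part 1.** The equality $\mathcal R_2=\bigcup_\alpha\mathcal C_\alpha$ follows from (1) and Lemma 1.

Let $L=\Gamma(D)$, and put $\nabla p=\{a\in L:a\le d\le p\text{ for some }d\in D\}$. Let $C(L)$ be the sub-dcpo of those $a\in L$ that belong to every nonempty $\mathcal A\in\Gamma(L)$ with $a\le\bigvee\mathcal A$. For a sub-dcpo $M\subseteq L$, consider the condition
$$M\cap\nabla p\in\Gamma(M)\quad\text{for all }p\in M.$$
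By definition, $D$ is dominated if this holds for $M=\widehat D$, and weakly dominated if it holds for $M=C(L)$.

Suppose it holds for some $M\supseteq K_\beta D$. By Lemma 1, every $p\in K_{\beta+1}D$ then lies in $\nabla p$, and hence in $D$. This proves $\mathbf{DOMI}\subseteq\mathcal C_1$.

For $\mathcal A\in\Gamma(L)$, the set $\mathcal A\cap\widehat D$ is Scott closed in $\widehat D$ and has the same join as $\mathcal A$. Thus $K_1D\subseteq C(L)$, which gives $\mathbf{WDomi}\subseteq\mathcal C_2$.

**Part 2.** Define a tree $T_\gamma$ with ordinal labels $\rho$ as follows. The root has label $\gamma$. A node with label $\beta$ has children indexed by $\xi<\omega\cdot\beta$, and the child with index $\omega\cdot\delta+n$, where $n<\omega$, has label $\delta$. The map $\rho$ is monotone, and $q\lhd p$ implies $\rho(q)<\rho(p)$.

Let $P$ be a disjoint union of such trees, and put $Q_\beta=\{p:\rho(p)\ge\beta\}$. If $\rho(p)>\beta$, a final segment of the children of $p$ lies in $Q_\beta$, so $p\in\partial Q_\beta$. If $\rho(p)=\beta$, no $q\lhd p$ lies in $Q_\beta$, so $p\notin\partial Q_\beta$.

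Thus $\partial Q_\beta=Q_{\beta+1}$. By induction $\partial^\beta P=Q_\beta$, and (5) becomes
$$K_\beta D_P=D_P\cup\{\Lambda_p:\rho(p)\ge1+\beta\}.\tag{9}$$
Take $P=\coprod_{\gamma<1+\alpha}T_\gamma$. Then $K_\beta D_P=D_P$ exactly when $\beta\ge\alpha$. The sets $P$, $D_P$ and $\widehat{D_P}$ all have cardinality $\max(\aleph_0,|\alpha|)$.

**Part 3.** Let $L=\Gamma(D_P)$ with $P=T_{1+\alpha}$. By (9), its top element $\top$ belongs to $K_\beta(L)$ exactly when $\beta\le\alpha$. In particular, $\top$ is prime. Put
$$L^*=(L\times\{0,1\})\setminus\{(\top,0)\}.$$
This is a complete lattice. Joins are computed coordinatewise, with $(\top,0)$ replaced by $(\top,1)$.

Embed $L$ in $L^*$ by $a\mapsto(a,0)$ for $a\ne\top$, and $\top\mapsto(\top,1)$. This embedding preserves joins. The primes of $L^*$ are those of $L$ together with the atom $e=(0,1)$, which is prime because $\top$ is.

Let $\beta\le\alpha$, $K=K_\beta(L)$ and $S=K\cup\{e\}$. The closed sets of $S$ are the sets $C\cup\{e\}$ with $C\in\Gamma(K)$, and the sets $C\in\Gamma(K)$ that omit $\top$. It follows that $S'\cap K=K'$. Also, $e\in S'$ exactly when no $C\in\Gamma(K)$ omitting $\top$ has join $\top$, that is, exactly when $\top\in K'$.

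By induction, $K_\alpha(L^*)=K_\alpha(L)\cup\{e\}$, which is join-dense. But $K_{\alpha+1}(L^*)$ omits the atom $e$, so it is not join-dense.

**Part 4.** A Scott-continuous map $f:A\to B$ extends functorially to the Scott-continuous map $\widehat f:\widehat A\to\widehat B$ given by $\widehat f(p)=\operatorname{cl}_B f[p]$. By Lemma 1, continuity and induction, $\widehat f$ maps $K_\alpha A$ into $K_\alpha B$.

Let $A$ be a limit of dcpos $B_i\in\mathcal C_\alpha$, with projections $\pi_i$. The maps $\widehat\pi_i:K_\alpha A\to B_i$ form a cone. They induce a Scott-continuous map $r:K_\alpha A\to A$ that is the identity on $A$.

Let $p\in K_{\alpha+1}A$. Monotonicity gives $A\cap{\downarrow}p\subseteq{\downarrow}r(p)$, so $p\le r(p)$. The Scott-closed set $\{q\in K_\alpha A:r(q)\le p\}$ contains $A\cap{\downarrow}p$, so it contains $p$ by Lemma 1. Hence $p=r(p)\in A$. ∎

## 6. Proof of Theorem D

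We use the special adjoint functor theorem [8, V.8]: a limit-preserving functor between locally small categories has a left adjoint if its domain is complete, well-powered and has a cogenerator. The next lemma is a standard application. Compare [10] for $T_0$ spaces.

**Lemma 7.** Every subcategory $\mathcal M$ of $\mathbf{DCPO}$ that is closed under small limits is reflective.

*Proof.* The category $\mathcal M$ contains the one-point dcpo. So its monomorphisms are injective, and it is well-powered. Any non-discrete object is a cogenerator, because Scott-open sets separate points. If all objects are discrete, use any object with at least two points, or the one-point object if there is none. Apply the theorem to the inclusion functor. ∎

For an infinite regular cardinal $\kappa$, let $\mathcal O_\kappa$ consist of the dcpos $Y$ such that every Scott-continuous map $H_\kappa\to Y$ extends to a Scott-continuous map $\widehat H_\kappa\to Y$.

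By (8), $H_\kappa$ and $\widehat H_\kappa$ are representations of the same lattice. Hence closed subsets of $\widehat H_\kappa$ are determined by their traces on $H_\kappa$, and such extensions are unique. It follows that $\mathcal O_\kappa$ is closed under limits.

**Lemma 8.** The class $\mathcal O_\kappa$ contains every dcpo of cardinality less than $\kappa$. For an infinite regular cardinal $\lambda$, it contains $H_\lambda$ exactly when $\lambda\ne\kappa$.

*Proof.* The dcpo $\widehat H_\kappa$ has a greatest element and $H_\kappa$ does not. So the identity of $H_\kappa$ has no extension, and $H_\kappa\notin\mathcal O_\kappa$.

Now suppose $Y\notin\mathcal O_\kappa$. Then there are a map $f:H_\kappa\to Y$ and a node $s$ with $y=\widehat f(\Lambda_s)\notin Y$. For $\xi<\kappa$, put
$$y_\xi=\widehat f(\Lambda_{s^\frown\xi}),\qquad d_\xi=f(s,s^\frown\xi)\in Y.$$
The sequence $(y_\xi)$ is nondecreasing with supremum $y$, and $y_\xi\le d_\xi<y$.

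If $|Y|<\kappa$, regularity gives a single $d$ equal to $d_\xi$ for cofinally many $\xi$. Then $y\le d<y$, a contradiction.

Suppose $Y=H_\lambda$. Then $y=\Lambda_t$ for some $t\in\lambda^{<\omega}$. Since $Y$ is a sub-dcpo of $\widehat Y$, eventually $y_\xi\notin Y$, say $y_\xi=\Lambda_{t_\xi}$. We have $\sup t_\xi=t$, and (4) gives $t_\xi\lhd t$.

Thus $t$ is shorter than every $t_\xi$. By (7), eventually $t_\xi=t^\frown\eta_\xi$, with $(\eta_\xi)$ nondecreasing and unbounded in $\lambda$. So $\kappa$ and $\lambda$ have the same cofinality. Both are regular, and hence $\kappa=\lambda$. ∎

Given a set of dcpos, choose an infinite regular $\kappa$ larger than all their cardinalities. By Lemmas 7 and 8, $\mathcal O_\kappa$ is a proper reflective subcategory containing them. This proves part 1.

For part 2, let $\mathcal M_X$ be the intersection of the classes $\mathcal O_\kappa$ over all infinite regular $\kappa\notin X$, the empty intersection being $\mathbf{DCPO}$. It is closed under limits, so it is reflective. It contains $2$, so it contains $\mathcal R_2$.

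Clearly $X\subseteq Y$ implies $\mathcal M_X\subseteq\mathcal M_Y$. By Lemma 8, $H_\lambda\in\mathcal M_X$ exactly when $\lambda\in X$, which gives the converse. ∎
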